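\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title[Shifted sum-of-divisors values for almost all shifts]
{On the Equation $\sigma(n+h)=\lambda\sigma(n)$ and the
Erd\H{o}s--Pomerance--S\'ark\"ozy Conjecture for Almost All Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s, Pomerance and S\'ark\"ozy conjectured that $\sigma(n+1)=\sigma(n)$
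has at least $x^{1-\varepsilon}$ solutions $n\le x$. Fatehizadeh and Luca
conjectured that $\sigma(n+h)=k\sigma(n)$ has infinitely many solutions for all
$h,k\ge1$. We prove the common strengthening of these statements for almost all
shifts. For every positive rational $\lambda$ and
$x^\varepsilon\le H\le x^{1-\varepsilon}$, the equation
$\sigma(n+h)=\lambda\sigma(n)$ has at least $x^{1-\varepsilon}$ solutions
$n\le x$ for all but $o(H)$ integers $h\le H$, and for all but $o(\pi(H))$
primes $h\le H$. In particular, for every fixed $A$, the equation has more than
$h^A$ solutions for almost all $h$. The same results hold for Euler's function.
The proof uses the recent zero-free half-plane for Dirichlet $L$-functions and a
recent mean-value theorem for multiplicative functions at shifted primes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $\sigma(n)$ be the sum of the positive divisors of $n$, and let $\varphi$ be
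Euler's function. One can produce many integers with a common value of $\sigma$
or of $\varphi$ by regrouping the prime factors of shifted primes. This
multiplicative process offers no evident way of prescribing the difference of
two of the integers produced, and that is the problem considered here. For
$f\in\{\sigma,\varphi\}$, an integer $h\ge1$ and a positive rational $\lambda$,
put
\[
A^f_{h,\lambda}(x)=\#\{n\le x: f(n+h)=\lambda f(n)\}.
\]

The Erd\H{o}s--Sierpi\'nski conjecture asserts that $A^\sigma_{1,1}(x)$ is
unbounded; see \cite{GuyShanks}. Mientka and Vogt \cite{MientkaVogt} raised the
question for a general shift, and Hunsucker, Nebb and Stearns \cite{HNS} checked
that $\sigma(n+h)=\sigma(n)$ is solvable for $h\le5000$. For $\varphi$, Schinzel
conjectured infinitude for every shift; see \cite{Ford}. Erd\H{o}s, Pomerance
and S\'ark\"ozy \cite{EPS} showed that the solutions with $h=\lambda=1$ are
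sparse, but conjectured in that case that
\begin{equation}\label{eq:target}
A^f_{h,\lambda}(x)\ge x^{1-\varepsilon}
\end{equation}
for every $\varepsilon>0$ and all large $x$. Recently Fatehizadeh and Luca
\cite{FL} proved that $\sigma(n)\mid\sigma(n+h)$ holds for only
$O_h(x/(\log x)^2)$ integers $n\le x$, with a much smaller bound outside an
explicit regular family. They conjectured that $A^\sigma_{h,k}(x)$ is
nevertheless unbounded for all integers $h,k\ge1$.

The known infinitude results come from parametric families. Under Schinzel's
Hypothesis $H$, Weingartner \cite{Weingartner} treated $\sigma(n+h)=\sigma(n)$
for even $h$, and the equation $\sigma(n+1)=2\sigma(n)$ is treated in \cite{FL}.
The strongest unconditional result is due to Ford \cite{Ford}. He applied the
Maynard--Tao theorem to the families of \cite{GHP,Yamada} and showed that
$f(n+h)=f(n)$ has infinitely many solutions for a positive proportion of $h$.
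These families require a coincidence between two values of $f(n)/n$. For
$\varphi$ they do not exist when $h$ is odd, and for $\sigma$ no analogue is
known for a general multiplier.

A second line of work counts equal values without prescribing their difference.
Erd\H{o}s \cite{Erdos35} showed that primes with smooth shifts give rise to
large fibers, and Pollack and Pomerance \cite{PP} used his method to obtain
$x^{1.4}$ coprime pairs $m,n\le x$ with $\sigma(m)=\sigma(n)$. Building on the
theorem on smooth shifted primes in \cite{OAIsmooth}, Li and Zhuang \cite{LZ}
raised this to $x^{2-o(1)}$. Pollack \cite{Pollack} proved that the ratios $m/n$
with $\sigma(m)=\sigma(n)$ are dense in the positive reals. By the pigeonhole
principle, large fibers give \eqref{eq:target} with $\lambda=1$ for some shifts,
but possibly only for a vanishing proportion of them.

Our main result is that \eqref{eq:target} holds for every multiplier and almost
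all shifts. Theorem~\ref{thm:main} states that, for $f\in\{\sigma,\varphi\}$,
every positive rational $\lambda$ and every small $\varepsilon>0$,
\[
\#\{h\le H: A^f_{h,\lambda}(x)<x^{1-\varepsilon}\}=o(H)
\qquad(x^\varepsilon\le H\le x^{1-\varepsilon})
\]
as $x\to\infty$. The corresponding statement holds for the shifts in any
subinterval of $[1,x^{1-\varepsilon}]$ of length at least $x^\varepsilon$, and
for the prime shifts $h\le H$. Clearly the exponent $1$ cannot be increased, and
$\lambda$ must be rational. It follows that there is a set of shifts of density
one along which, for every $k\ge1$, the number of solutions of
\[
\sigma(n+h)=k\sigma(n)
\]
eventually exceeds every fixed power of $h$. Even the existence of one solution
for almost all $h$ appears to be new, already for $k=1$.

We do not prove infinitude for any individual shift, because $H$ must grow with
$x$. In particular, the Erd\H{o}s--Sierpi\'nski conjecture remains open. No
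unproved hypothesis is assumed, but two of our inputs, Theorems~\ref{thm:qrh}
and~\ref{thm:shifted}, are quoted from the 2026 preprints \cite{OAIqrh} and
\cite{Shifted}.

The proof constructs random integers $N,N'\le x$ that always satisfy
$f(N')=\lambda f(N)$, and estimates $\Pr(N'-N=h)$ by the circle method. Apart
from bounded factors, the construction has three parts. The first corrects the
ratio of the $f$-values and distributes $(N,N')$ to a fixed modulus. It rests on
the group generated by the shifted primes, which was studied by K\'atai, Wirsing
and Elliott; see \cite{Elliott,BE}. The second part supplies almost all of the
size of $N$ and $N'$. It is a product of random members of Erd\H{o}s's fibers at
many scales, regularized by a maximality argument familiar from work on the
sunflower lemma \cite{ALWZ}. We know almost nothing about these fibers except
their size, but size alone implies that they correlate with few of the functions
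$\chi(n)n^{it}$. The remaining correlations are removed by the third part, which
uses copies of $K_{3,3}$ in the graph of pairs $(a,b)$ with $4ab\mp1$ prime.

The reduction of an average over shifts to mean values of Dirichlet polynomials
is in the spirit of \cite{MRT}, and the separate treatment of a sparse set of
frequencies is in the spirit of \cite{MR}. The circle method was applied to
integers with only polylogarithmic prime factors in \cite{LS,Harper}.

Section~\ref{sec:preliminaries} states the results that we quote and proves
three auxiliary lemmas. Sections~\ref{sec:ratios}, \ref{sec:fibers}
and~\ref{sec:grids} develop the three parts of the construction.
Section~\ref{sec:main} proves the main theorem, and
Section~\ref{sec:consequences} gives its consequences.

\section{Preliminaries}\label{sec:preliminaries}

Fix $f\in\{\sigma,\varphi\}$, and define $\nu\in\{1,-1\}$ by $f(p)=p+\nu$. The
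letter $p$ always denotes a prime. Put $I(n)=f(n)/n$, so that
\begin{equation}\label{eq:Ip}
\frac1{2p}\le|\log I(p)|\le\frac2p .
\end{equation}
We write $P^+(n)$ for the largest prime factor of $n$, $\tau$ for the divisor
function, and $e(z)=\exp(2\pi iz)$. A star on a sum restricts it to primitive
characters. For the fundamental lemma of the sieve and the
Bombieri--Vinogradov theorem, see \cite[Lemma~6.3 and Theorem~17.1]{IK}.

\subsection{Preliminaries on primes}

\begin{theorem}[\cite{OAIqrh}]\label{thm:qrh}
No Dirichlet $L$-function has a zero with $\Re s>7/8$.
\end{theorem}

Consequently $(L'/L)(s,\chi)\ll\log(q(|s|+2))$ on the line $\Re s=8/9$, for
every character $\chi$ modulo $q$. Moving a Mellin integral to this line gives,
for $Y\ge1$ and real $t$,
\begin{equation}\label{eq:prime-sum}
\frac1Y\sum_n\Lambda(n)\chi(n)n^{it}e^{-n/Y}
=\one_{\chi=\chi_0}\Gamma(1+it)Y^{it}
+O\bigl(Y^{-1/9}\log(q(|t|+2))\bigr).
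\end{equation}
Similarly, for $q\le y$ and $(a,q)=1$,
\begin{equation}\label{eq:pnt}
\pi(y;q,a)=\frac{\pi(y)}{\varphi(q)}+O(y^{9/10}).
\end{equation}

\begin{theorem}[\cite{Shifted}]\label{thm:shifted}
There is an absolute constant $B_0$ with the following property. Call $n$
\emph{$y$-sifted} if it has no prime factor $p\le(\log y)^{B_0}$. Let
$\Lambda_y^\flat(n)$ equal $\prod_{p\le(\log y)^{B_0}}(1-1/p)^{-1}$ for such
$n$, and $0$ otherwise. Then, uniformly for multiplicative $g$ with $|g|\le1$,
\[
\sum_{p\le y}g(p+\nu)\log p
=\sum_{2\le n\le y}\Lambda^\flat_y(n)g(n+\nu)
+O\!\left(\frac{y}{(\log y)^{1/3}}\right).
\]
\end{theorem}

The result in \cite{Shifted} allows any fixed nonzero shift, and any exponent
below $1/2$ in place of $1/3$. We also need a special case of
\cite[Theorem~3.1]{Maynard}.

\begin{theorem}[Maynard]\label{thm:maynard}
There is an absolute constant $k_0$ such that, for fixed distinct positive
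integers $a_1,\ldots,a_{k_0}$ and large $y$, there are $\gg y/(\log y)^{k_0}$
integers $n\le y$ for which at least two of the numbers $a_in-\nu$ are prime.
\end{theorem}

The next lemma, with the lower bound $y^{1-o(1)}$, which would suffice here, is
due to \cite{OAIsmooth} for $\nu=-1$; the change of sign is discussed in
\cite{LZ}. We deduce it from Theorem~\ref{thm:shifted}.

\begin{lemma}\label{lem:smooth}
For fixed $0<\eta<1/2$ and large $y$, there are $\gg_\eta y/\log y$ primes
$p\le y$ with $P^+(p+\nu)\le y^\eta$.
\end{lemma}

\begin{proof}
Let $g$ be the indicator function of the $y^\eta$-smooth integers, and put
$r=\lceil1/\eta\rceil$. Let $m$ run over the products of $r$ distinct primes
from $[y^{(1-\eta)/r},y^{(1-\eta/2)/r}]$. Then $\sum1/m\gg_\eta1$, and an
integer up to $y$ has $O_\eta(1)$ such divisors. For $k\le y/(2m)$ we have
$g(mk)=1$, and the fundamental lemma gives
$\sum_{k\le y/(2m)}\Lambda_y^\flat(mk-\nu)\gg y/m$. Hence the sum on the right
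in Theorem~\ref{thm:shifted} is $\gg_\eta y$.
\end{proof}

\subsection{Fourier-analytic preliminaries}

We use the Hal\'asz--Montgomery inequality for vectors in a Hilbert space, in
Bombieri's form
\begin{equation}\label{eq:HM}
\sum_i|\langle\xi,\phi_i\rangle|^2
\le\|\xi\|^2\max_i\sum_{i'}|\langle\phi_i,\phi_{i'}\rangle|,
\end{equation}
and, for $T\ge1$, the mean-value theorem
\begin{equation}\label{eq:MVT}
\sum_{\chi\bmod r}\int_{-T}^T\Bigl|\sum_{n\le Y}a_n\chi(n)n^{it}\Bigr|^2dt
\ll(rT+Y)\sum_{n\le Y}|a_n|^2;
\end{equation}
see \cite[Chapters~1 and~6]{Montgomery}. The following is a case of
\cite[Theorem~8.25]{IK}.

\begin{theorem}[Vinogradov]\label{thm:vinogradov}
Let $F\ge U\ge2$, and let $g$ be real and smooth on $[U,2U]$, with
$4^{-i}F\le u^i|g^{(i)}(u)|/i!\le4^iF$ there for every $i\ge1$. Then the sum of
$e(g(u))$ over the integers of any subinterval of $[U,2U]$ is
\[
\ll U\exp\bigl(-c(\log U)^3/(\log F)^2\bigr),
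\]
where $c>0$ and the implied constant are absolute.
\end{theorem}

\begin{lemma}\label{lem:mellin}
Let $C_0\ge1$ and $C_1=100C_0$. Let $\mu$ be a complex measure on $[1/C_0,C_0]$
of total variation at most $1$, and put $S(z)=\int e(zy)\,d\mu(y)$ and
$s(t)=\int y^{it}\,d\mu(y)$. For $Z\ge1$,
\begin{align*}
\int_{|z|\le Z}|S(z)|^2dz
&\ll_{C_0}\int_{|t|\le C_1Z}|s(t)|^2dt+Z^{-10},\\
\int_{Z\le|z|\le2Z}|S(z)|^2dz
&\ll_{C_0}\int_{Z/C_1\le|t|\le C_1Z}|s(t)|^2dt+Z^{-10}.
\end{align*}
\end{lemma}

\begin{proof}
Fix a smooth function $\varrho$ supported in $[1/(2C_0),2C_0]$ and equal to $1$
on $[1/C_0,C_0]$. Mellin inversion gives
\[
S(z)=\int_\R s(t)\mathcal K(t,z)\,dt,\qquad
\mathcal K(t,z)=\frac1{2\pi}\int\varrho(y)e(zy)y^{-it}\frac{dy}y.
\]
In either inequality, let $\mathcal T$ be the range of $t$ on the right, and let
$z$ lie in the range on the left. If $t\notin\mathcal T$, then
$|2\pi z-t/y|\gg Z+|t|$ on the support of $\varrho$. Repeated integration by
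parts gives $\mathcal K(t,z)\ll(Z+|t|)^{-7}$, so these $t$ contribute
$O(Z^{-6})$ to $S(z)$. The rest of $S$ is the Fourier transform of
\[
y\longmapsto\frac{\varrho(y)}{2\pi y}\int_{\mathcal T}s(t)y^{-it}\,dt .
\]
Two applications of Plancherel's theorem finish the proof.
\end{proof}

Recall that in the Farey dissection of $\R/\Z$ of order $Q_1$, the arc
$\mathfrak a(a/q)$ about a reduced fraction $a/q$ extends a distance between
$1/(2qQ_1)$ and $1/(qQ_1)$ on each side of $a/q$.

\begin{lemma}\label{lem:variance}
Let $\mathcal H$ consist of $H\ge Q_1^2$ consecutive integers, and let $G$ be
integrable on $\R/\Z$. Then
\[
\frac1H\sum_{h\in\mathcal H}
\Bigl|\int_0^1G(\alpha)e(-h\alpha)\,d\alpha\Bigr|^2
\ll\sum_{a/q}\Bigl(\int_{\mathfrak a(a/q)}|G(\alpha)|\,d\alpha\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
Let $h_0$ be the midpoint of $\mathcal H$. Majorize $\one_{\mathcal H}(h)$ by a
constant multiple of $(\sin\pi u/\pi u)^2$, where $u=(h-h_0)/H$. By Poisson
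summation, the left-hand side is
$\ll\iint_{\|\alpha-\alpha'\|<1/H}|G(\alpha)G(\alpha')|\,d\alpha\,d\alpha'$.
Every arc has length at least $1/H$, so $\alpha$ and $\alpha'$ lie in equal or
adjacent arcs. The result follows from $2ab\le a^2+b^2$.
\end{proof}

\section{Prescribed ratios and residue classes}\label{sec:ratios}

It was long conjectured that the shifted primes generate the group $\Q_{>0}$;
see \cite{Elliott}. This follows quickly from Theorem~\ref{thm:shifted}, and we
claim no novelty for that deduction. We need a version with distinct primes,
with congruence conditions, and in which no prime is used often.

\begin{proposition}\label{prop:ratios}
There is a set $\mathcal S$ of odd primes, with at most $y^{3/4}$ elements up to
$y$ for every $y$, that has the following property. For every $\rho\in\Q_{>0}$,
every even $L\ge2$ and every $\eta>0$, there is a random pair $(u,u')$ of
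positive integers, taking finitely many values, such that:

\textup{(i)} $uu'$ is a squarefree product of primes of $\mathcal S$, and
\[
f(u')=\rho f(u),\qquad\sum_{p\mid uu'}p^{-1/2}\le\eta;
\]

\textup{(ii)} $(u,u')$ is uniformly distributed among the pairs of reduced
residue classes modulo $L$;

\textup{(iii)} $\Pr(d\mid uu')\le d^{-1/10}$ for every $d\ge1$.
\end{proposition}

\begin{proof}
Let $G=\Q_{>0}\times(\Z/L\Z)^\times\times(\Z/L\Z)^\times$. The \emph{type} of a
pair $(m,m')$ with $(mm',L)=1$ is $(f(m')/f(m),m,m')\in G$. Call a set of primes
$p$, or of pairs of primes $(p,p')$, \emph{thick} if $\sum p^{-2/3}$ diverges
over it. Let $G_0$ be the subgroup generated by the elements $(r,-\nu,-\nu)$,
$r\ne1$, that are the type of a thick set of pairs of primes. This set of
generators is closed under inversion.

Given $k_0$ distinct positive rationals, multiply them by a common integer so as
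to obtain multiples $a_1,\ldots,a_{k_0}$ of $L$. Theorem~\ref{thm:maynard} shows
that $(a_j/a_i,-\nu,-\nu)\in G_0$ for some $i\ne j$. Thus the projection of
$G_0$ to $\Q_{>0}$ has index less than $k_0$, and $G/G_0$ is finite.

Let $\Sigma$ be the set of classes in $G/G_0$ that contain the type of $(p,1)$
for a thick set of $p$, or the type of $(1,p)$ for a thick set of $p$. We claim
that $\Sigma$ generates $G/G_0$. Let $(\psi,\chi,\chi')$ be a character of $G$
that is trivial on $G_0$ and on $\Sigma$. It has finite order, and
\begin{equation}\label{eq:psi-chi}
\psi(p+\nu)=\chi(p)=\overline{\chi'(p)}
\end{equation}
for all but $O(y^{2/3})$ primes $p\le y$.

Every function of period $L$ is a finite linear combination of multiplicative
functions bounded by $1$. Indeed, if $d=(c,L)$, then
\[
\one_{n\equiv c\ (L)}
=\sum_{b\mid d}\mu(d/b)\one_{(n,L)\mid b}\cdot
\frac1{\varphi(L/d)}\sum_{\xi\bmod L/d}
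\overline{\xi(c/d)}\,\frac{\widetilde\xi(n)}{\widetilde\xi(d)},
\]
where $\widetilde\xi$ is completely multiplicative, equals $1$ at the primes
dividing $L/d$, and agrees with $\xi$ at all other primes. Hence
Theorem~\ref{thm:shifted} and \eqref{eq:psi-chi} give
\[
\sum_{2\le n\le y}\Lambda^\flat_y(n)
\bigl(1-\Re\,\psi(n+\nu)\overline{\chi(n)}\bigr)\ll\frac y{(\log y)^{1/3}}.
\]
Since $\psi$ and $\chi$ have finite order, $\psi(n+\nu)=\chi(n)$ for all but
$O(y/(\log y)^{1/3})$ of the $y$-sifted $n\le y$. Fix an integer $a\ge2$. By the
fundamental lemma, $Lk-\nu$ and $aLk-\nu$ are both $y$-sifted for
$\gg y/(\log\log y)^2$ integers $k\le y/(2aL)$. For large $y$, one of these $k$
therefore satisfies
\[
\psi(Lk)=\chi(-\nu)=\psi(aLk).
\]
Thus $\psi(a)=1$, and $\psi$ is trivial. By \eqref{eq:psi-chi}, so are $\chi$
and $\chi'$. This proves the claim.

We now prepare finitely many lists of pairs. For each pair $(c,c')$ of reduced
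classes, write the class of $(\rho,c,c')$ in the finite group $G/G_0$ as a
product of elements of $\Sigma$. For each factor, prepare a finite list of pairs
$(p,1)$ or $(1,p)$ with type in that class. For each selection of one entry from
each of these lists, the quotient of $(\rho,c,c')$ by the product of the
selected types lies in $G_0$. Write this quotient as a product of generators of
$G_0$, and for each factor prepare a further list of pairs of primes of that
type.

By thickness, each list may be taken to have $\lceil y^{1/2}\rceil$ entries,
with all its primes in $(y^{9/10},y^{11/10})$, where the scale $y$ is as large
as we please. Take each scale larger than the square of the previous one. Draw
$(c,c')$, and one entry from every list, uniformly and independently. Let
$(u,u')$ be the coordinatewise product of the entries drawn from the lists
belonging to $(c,c')$ and from the further lists belonging to that selection.
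Then $uu'$ is squarefree and $(u,u')$ has type $(\rho,c,c')$. This gives (ii),
and also (i) if the scales are large enough.

A prime occurs in at most two entries of a list. So a given $d>1$ divides the
product of the entry drawn at scale $y$ with probability at most $2y^{-1/2}$,
and this can happen only if $d\le y^3$. Since $2y^{-1/2}\le y^{-3/10}$,
independence gives (iii).

It suffices to treat countably many triples $(\rho,L,\eta)$. Treat them in
succession, continuing the same growth of the scales. The set $\mathcal S$ of
all primes in all lists then has at most $y^{3/4}$ elements up to $y$, provided
that the first scale is large.
\end{proof}

\section{Large fibers and their exponential sums}\label{sec:fibers}

From now on, fix $0<\varepsilon<1/10$ and put
\[
\kappa=\frac\varepsilon4,\qquad\delta=\frac{50}C,
\]
where $C$ is an integer so large that $\delta\le\kappa/1000$. Implied constants
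and thresholds may depend on these parameters.

\subsection{Regular fibers and large values}

Put $k_j=\lfloor j^{1/1000}\rfloor$ and $Z_j=j^{Ck_j}$.

\begin{lemma}\label{lem:fibers}
There is $j_*\ge10$ such that, for $j\ge j_*$, there are pairwise disjoint sets
$\mathcal P_j$ of $j^{C-3}$ primes in $(j^{C-1},j^C]\setminus\mathcal S$, and
sets $\mathcal F_j\subseteq[1,Z_j]$ of squarefree products of primes of
$\mathcal P_j$, such that:

\textup{(i)} $f$ is constant on $\mathcal F_j$, and
$\#\mathcal F_j\ge Z_j^{1-\delta}$;

\textup{(ii)} all members of $\mathcal F_j$ have the same number of prime
factors, and this number lies in $[9k_j/10,k_j]$;

\textup{(iii)} for every $d$, at most $d^{-9/10}\#\mathcal F_j$ members of
$\mathcal F_j$ are divisible by $d$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:smooth}, at least $j^{C-1/2}$ primes $p\le j^C$ satisfy
$P^+(p+\nu)\le j^{1/2000}$. At most $3j^{C-1}$ of them are at most $j^{C-1}$,
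lie in $\mathcal S$, or lie in an earlier $\mathcal P_i$. Choose $\mathcal P_j$
among the others.

Write $k=k_j$ and $Z=Z_j$. There are at least $j^{(C-4)k}$ products of $k$
distinct primes of $\mathcal P_j$. Their $f$-values are $j^{1/2000}$-smooth and
at most $2^kZ$, so the number of these values is
$\exp(O(j^{1/2000}\log j))\le j^k$. Hence $f$ is constant on a set $\mathcal F$
of at least $Z^{1-5/C}$ of the products.

Let $n(d)$ be the number of multiples of $d$ in $\mathcal F$, choose $d_0$ to
maximize $d^{9/10}n(d)$, and put
$\mathcal F_j=\{m/d_0:m\in\mathcal F,\ d_0\mid m\}$. Maximality gives (iii).
From
\[
Z^{1-5/C}\le d_0^{9/10}n(d_0)\le d_0^{-1/10}Z
\]
we get $d_0\le Z^\delta$, and then $n(d_0)\ge Z^{1-\delta}$. This proves (i).
Since all primes involved exceed $j^{C-1}$, the integer $d_0$ has at most $k/10$
prime factors, which proves (ii).
\end{proof}

Call a prime \emph{reserved} if it lies in $\mathcal S$ or in some
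$\mathcal P_j$. There are $O(y^{1-1/C})$ reserved primes up to $y$.

Let the $M_j$ be independent, with $M_j$ uniformly distributed on
$\mathcal F_j$. Always $\sum_{p\mid M_j}1/p\le j^{-2}$. For a primitive
character $\chi$, define
\[
\Phi_{j,d}(\chi,t)=\E\bigl[\one_{d\mid M_j}\,\chi(M_j/d)M_j^{it}\bigr].
\]
By a \emph{cell} we mean a set $\{\chi\}\times[t_0-1,t_0+1]$.

\begin{lemma}\label{lem:large-values}
For all large $j$ there is a union $\mathcal E_j$ of at most $Z_j^2$ cells such
that
\[
|\Phi_{j,d}(\chi,t)|\le Z_j^{-1/100}
\]
whenever $d\le Z_j^{1/2}$, $(\chi,t)\notin\mathcal E_j$, and both $|t|$ and the
conductor of $\chi$ are at most $\exp(j^3)$.
\end{lemma}

\begin{proof}
Put $Y=j^C$ and $Z=Z_j$. Fix $d\le Z^{1/2}$ dividing some member of
$\mathcal F_j$, and let $a_n=\Pr(M_j=dn)$. By Lemma~\ref{lem:fibers}(ii), there
is $k\in[k_j/3,k_j]$ such that $a_n$ is supported on products of $k$ primes of
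$\mathcal P_j$. Let $g$ be the $k$-fold Dirichlet convolution of
$\Lambda(n)e^{-n/Y}/Y$. On the support of $a_n$ we have $g(n)\ge Y^{-k}\ge1/Z$,
so $\sum a_n^2/g(n)\le Z^\delta$.

Suppose that the stated bound fails at $R$ points $(\chi_i,t_i)$ in the stated
range, where $|t_i-t_{i'}|\ge1$ whenever $i\ne i'$ and $\chi_i=\chi_{i'}$. For
the character $\chi_i\overline{\chi_{i'}}$ and the frequency $t_i-t_{i'}$, the
error in \eqref{eq:prime-sum} is $O(j^3Y^{-1/9})$, and so at most
$\frac12Y^{-1/10}$. Taking $k$th powers, we obtain
\[
\Bigl|\sum_ng(n)\chi_i\overline{\chi_{i'}}(n)n^{i(t_i-t_{i'})}\Bigr|
\le2^k\one_{\chi_i=\chi_{i'}}\bigl|\Gamma(1+i(t_i-t_{i'}))\bigr|+Z^{-1/30}.
\]
Apply \eqref{eq:HM} with $\xi(n)=a_ng(n)^{-1/2}$ and
$\phi_i(n)=g(n)^{1/2}\overline{\chi_i(n)}n^{-it_i}$, on the support of $g$. This
gives
\[
RZ^{-1/50}\ll Z^\delta\bigl(2^k+RZ^{-1/30}\bigr),
\]
and hence $R\le Z$. A maximal set of such points yields at most $Z$ cells that
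cover all failures for this $d$. Take the union over $d$.
\end{proof}

\subsection{The product of the fibers}

Fix $j_1\ge j_*$. For large $x$, let $J$ be maximal with
$\prod_{j_1\le j\le J}Z_j\le x^{1-\delta}$, and put
\[
M=\prod_{j_1\le j\le J}M_j,\qquad
\widehat M(\alpha,t)=\E\bigl[e(\alpha M)M^{it}\bigr].
\]
Then $(\log x)^{0.99}\le J\le\log x$ and $Z_{J+1}=x^{o(1)}$. The integer $M$ is
squarefree, $f(M)$ is constant, and $1/2\le I(M)\le2$. Moreover, $M$ is
uniformly distributed on a set of at least $x^{1-3\delta}$ integers. Therefore
\begin{equation}\label{eq:M-size}
\tfrac14x^{1-3\delta}\le M\le x^{1-\delta},\qquad
\max_m\Pr(M=m)\le x^{-1+3\delta}.
\end{equation}
Put $\Delta(Q)=\exp((\log Q)^{1/100})$.

\begin{proposition}\label{prop:fibers}
Let $Q\le x$ be sufficiently large in terms of $\varepsilon$ and $j_1$. There is
a set $\mathcal C(Q)$ of at most $\Delta(Q)$ positive integers such that, for
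$q\le Q^{1/10}$ and $(a,q)=1$,
\[
\int_{|t|\le\min(Q,x^{1-\kappa})/q}|\widehat M(a/q,t)|^2dt
\ll Q^{-\kappa/100}
+\frac{\Delta(Q)}{q^{0.999}}
\max_{\substack{r\in\mathcal C(Q)\\r\mid q}}\Bigl(\frac qr\Bigr)^{-4/5}.
\]
An empty maximum is zero. In particular, the integral is $O(\Delta(Q))$.
\end{proposition}

\begin{proof}
Write $\mathfrak g(\xi)$ for the Gauss sum of a character $\xi$. For every
$n\ge1$,
\[
e\Bigl(\frac{an}q\Bigr)=\sum_{b\mid(n,q)}\frac1{\varphi(q/b)}
\sum_{\xi\bmod q/b}\mathfrak g(\overline\xi)\,\xi(a)\,\xi(n/b),
\]
since only $b=(n,q)$ contributes. If $\xi$ is induced by the primitive character
$\chi$ modulo $r$, then $|\mathfrak g(\overline\xi)|\le\sqrt r$ and
\[
\xi(m)=\sum_{\substack{c\mid(m,\,q/b)\\(c,r)=1}}\mu(c)\chi(c)\chi(m/c).
\]
With $d=bc$ we have $dr\mid q$. Consequently
\begin{equation}\label{eq:character-expansion}
|\widehat M(a/q,t)|\ll q^{o(1)}\sum_{dr\mid q}\frac{d\sqrt r}q
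\sideset{}{^*}\sum_{\chi\bmod r}|\Phi_d(\chi,t)|,
\end{equation}
where $\Phi_d(\chi,t)=\E[\one_{d\mid M}\chi(M/d)M^{it}]$. Either $\Phi_d$
vanishes identically, or $d=\prod_jd_j$ with $d_j$ composed of primes of
$\mathcal P_j$, and then $\Phi_d=\prod_j\Phi_{j,d_j}$. In particular,
$|\Phi_d|\le d^{-9/10}$.

Put $J'=\min(\lceil\log Q\rceil,\lfloor J/2\rfloor)$, and let $\mathcal E$ be
the union of the sets $\mathcal E_j$ with $J'<j\le2J'$. For these $j$ we have
$Q\le\exp(j^3)$. The set $\mathcal E$ is a union of at most $\Delta(Q)^{1/2}$
cells; let $\mathcal C(Q)$ be the set of their conductors. If $dr\mid q$, then
\[
\frac{d\sqrt r}q\,d^{-9/10}\le q^{-1/2}\Bigl(\frac qr\Bigr)^{-2/5}.
\]
By Minkowski's inequality, the terms of \eqref{eq:character-expansion} with
$(\chi,t)\in\mathcal E$ therefore give the second term in the proposition.

Let $T=\min(Q,x^{1-\kappa})/q$. By Cauchy's inequality and $dr\le q$, the other
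terms contribute
\begin{equation}\label{eq:nonexceptional}
\ll q^{o(1)}\max_{dr\mid q}\ \sideset{}{^*}\sum_{\chi\bmod r}
\int_{-T}^T\one_{(\chi,t)\notin\mathcal E}\,|\Phi_d(\chi,t)|^2dt.
\end{equation}
Fix $d$, and call $j\in(J',2J']$ \emph{good} if $d_j\le Z_j^{1/2}$. The product
of $Z_j$ over the other $j\in(J',2J']$ is at most $d^2\le Q^{1/5}$.

If $J'=\lceil\log Q\rceil$, the product of $Z_j$ over the good $j$ exceeds
$Q^{900}$. Lemma~\ref{lem:large-values} then gives $|\Phi_d|\le Q^{-9}$ in
\eqref{eq:nonexceptional}, which suffices.

If $J'=\lfloor J/2\rfloor$, the product of $Z_j$ over the good $j$ exceeds
$x^{1/5}$. Select good indices whose product lies in $[x^\kappa,x^\kappa Z_J]$.
Outside $\mathcal E$, the corresponding factor of $\Phi_d$ has modulus at most
$x^{-\kappa/100}$. Let $Y$ be the product of $Z_j$ over all unselected
$j\in[j_1,J]$, so that $Y=x^{1-\delta-\kappa+o(1)}$. Up to a unimodular factor,
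the rest of $\Phi_d$ is a Dirichlet polynomial of length at most $Y$, whose
squared coefficients have sum at most $Y^{-1+\delta}$. By \eqref{eq:MVT},
expression \eqref{eq:nonexceptional} is
\[
\ll x^{-\kappa/50+o(1)}\,x^{1-\kappa}\,Y^{-1+\delta}
\ll x^{3\delta-\kappa/50}\le Q^{-\kappa/100}.\qedhere
\]
\end{proof}

\section{Prime grids and the removal of large frequencies}\label{sec:grids}

Proposition~\ref{prop:fibers} leaves open the possibility that $M$ correlates
with $n^{it}$ for a few large $t$. We now construct small factors, of constant
$f$-value, that destroy such correlations.

\subsection{Counting grids}

Put $y_j=\exp(\sqrt j)$, and let $\mathcal X_j$ and $\mathcal Y_j$ be the sets
of integers in $[y_j,y_{j+1})$ and $[y_j^2,y_{j+1}^2)$. A \emph{grid of
level $j$} is a tuple
$(a_0,a_1,a_2,b_0,b_1,b_2)\in\mathcal X_j^3\times\mathcal Y_j^3$ for which the
nine numbers $4a_ib_k-\nu$ are distinct unreserved primes. Grids of different
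levels involve different primes. With indices taken modulo $3$, put
\[
w_i=\prod_{k=0}^2(4a_{k+i}b_k-\nu)\qquad(i=0,1,2).
\]
These three integers are pairwise coprime, and
\begin{equation}\label{eq:grid-value}
f(w_0)=f(w_1)=f(w_2)=64\,a_0a_1a_2b_0b_1b_2 .
\end{equation}
In the next two lemmas we write $y=y_j$, $\ell=\log y$, $X=\#\mathcal X_j$ and
$Y=\#\mathcal Y_j$. Thus $X\asymp y/\ell$ and $Y\asymp y^2/\ell$.

\begin{lemma}\label{lem:grid-count}
For large $j$ there are $\gg(XY)^3\ell^{-9}$ grids of level $j$, with an
absolute implied constant. For a uniformly chosen grid, $i\in\{0,1\}$ and
$d\ge1$, we have $\Pr(d\mid w_iw_2)\le d^{-1/10}$.
\end{lemma}

\begin{proof}
By the Bombieri--Vinogradov theorem for the moduli $4a$, there are $\gg XY/\ell$
pairs $(a,b)\in\mathcal X_j\times\mathcal Y_j$ with $4ab-\nu$ prime. Each prime
arises from $y^{o(1)}$ pairs, so the reserved primes account for only
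$y^{3-3/C+o(1)}$ of them. Two applications of H\"older's inequality, as in
\cite{KST}, give $\gg(XY)^3\ell^{-9}$ tuples for which all nine numbers are
unreserved primes. Only $O(X^2Y^3)$ tuples have two of the nine numbers equal.
This proves the first assertion.

It follows that a given prime occurs in the grid with probability at most
$y^{-3+o(1)}\le y^{-2}$. Since $w_iw_2\le y^{19}$, the second assertion follows.
\end{proof}

\subsection{Oscillation on a random grid}

\begin{lemma}\label{lem:gap}
There is an absolute constant $\gamma>0$ with the following property. Let $j$ be
large, let $\chi$ be a character modulo $q\le y^{1/10}$, and let
$y^{10}\le|t|\le\exp(\ell^{7/5})$. Then, for a uniformly chosen grid of
level $j$,
\[
\E\left|\frac{\chi(w_0)w_0^{it}+\chi(w_1)w_1^{it}}2\right|^2\le e^{-\gamma}.
\]
\end{lemma}

\begin{proof}
The primes of the grid exceed $q$, so
$\zeta=\chi(w_0)\overline{\chi(w_1)}(w_0/w_1)^{it}$ has modulus $1$. The
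expectation equals $1-\frac14\E|1-\zeta|^2$. It is therefore enough to find an
absolute integer $m_0$ such that $|1-\zeta|<1/m_0$ for at most half of the
grids.

Fix distinct $a_0,a_1,a_2\in\mathcal X_j$, and put
\[
\Pi(b)=\prod_{i=0}^2(4a_ib-\nu),\qquad
\mathfrak d=a_0a_1a_2\prod_{i<k}|a_i-a_k|,\qquad
\mathfrak s=\Bigl(\frac{\mathfrak d}{\varphi(\mathfrak d)}\Bigr)^3 .
\]
The polynomial $\Pi$ has at most $\min(3,p-1)$ roots modulo $p$, and exactly
three if $p\nmid2\mathfrak d$. The fundamental lemma provides coefficients
$|\lambda_d|\le1$, supported on squarefree $d\le y^{1/10}$, with the following
properties. The weight $\beta(b)=\sum_{d\mid\Pi(b)}\lambda_d$ is nonnegative, it
is at least $1$ when $b\in\mathcal Y_j$ and the three factors of $\Pi(b)$ are
prime, and
\begin{equation}\label{eq:sieve}
\sum_{b\in\mathcal Y_j}\beta(b)\ll\mathfrak s\,Y\ell^{-3}.
\end{equation}

Fix $b_1,b_2$ as well. As a function of $b=b_0$, we have
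\[
\zeta(b)=\zeta_0(b)\,e(g(b)),\qquad
g(b)=\frac t{2\pi}\log\frac{b-\alpha_0}{b-\alpha_1},\qquad
\alpha_i=\frac\nu{4a_i},
\]
where $\zeta_0$ has period $q$. We extend $\zeta_0$ to a unimodular function of
period $q$ on all integers. If $|1-\zeta|<1/m_0$, then
$|\sum_{0\le m<m_0}\zeta^m|\ge m_0/2$. On squaring and expanding, we see that
the number of $b_0$ that complete a grid with $|1-\zeta|<1/m_0$ is
\begin{equation}\label{eq:fejer}
\ll\frac{\mathfrak sY}{m_0\ell^3}
+\max_{1\le m<m_0}\Bigl|\sum_{b\in\mathcal Y_j}\beta(b)\zeta(b)^m\Bigr|.
\end{equation}

Expand $\beta$. For each $d$, the condition $d\mid\Pi(b)$ selects at most
$3^{\omega(d)}k/d$ classes modulo $k=[d,q]\le y^{1/5}$, where $\omega(d)$ is the
number of prime factors of $d$. On each class $\zeta_0$ is constant. Write such
a class as $b=ku+b_*$ with $0\le b_*<k$. Then $u$ runs over a subinterval of
$[U,2U]$, where $U=y^2/k-1$. By the mean value theorem, the function
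$g_*(u)=m\,g(ku+b_*)$ satisfies
\[
\frac{u^i|g_*^{(i)}(u)|}{i!}
=\frac{m|t||\alpha_0-\alpha_1|}{2\pi}\cdot\frac{(ku)^i}{(ku+O(k))^{i+1}}
\qquad(i\ge1).
\]
This lies between $4^{-i}F$ and $4^iF$, where
$F=m|t||\alpha_0-\alpha_1|/(2\pi y^2)$. Since $|\alpha_0-\alpha_1|\gg y^{-2}$,
we have $U\le F\le\exp(\ell^{7/5})$ for large $j$.
Theorem~\ref{thm:vinogradov} bounds the sum over the class by
$O(y^2k^{-1}\exp(-c\ell^{1/5}))$. Hence the maximum in \eqref{eq:fejer} is
$O(y^2\ell^3\exp(-c\ell^{1/5}))$, which is smaller than the first term when $j$
is large in terms of $m_0$.

By \eqref{eq:sieve}, each of $b_1,b_2$ has $O(\mathfrak sY\ell^{-3})$ possible
values. The mean of $\mathfrak s^3$ over $(a_0,a_1,a_2)$ is bounded, because
$(n/\varphi(n))^{54}$ has bounded mean on $\mathcal X_j$ and on $[1,X]$. Thus
$|1-\zeta|<1/m_0$ for $O(m_0^{-1}(XY)^3\ell^{-9})$ grids. By
Lemma~\ref{lem:grid-count}, a large absolute $m_0$ suffices.
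\end{proof}

Fix a large $j_0$. For each $j\ge j_0$, choose a grid of level $j$ uniformly,
with products $w_{j,0},w_{j,1},w_{j,2}$, and toss a fair coin
$\iota_j\in\{0,1\}$. All these choices are independent.

\begin{corollary}\label{cor:decay}
Let $\mathcal L=\log|t|$ be sufficiently large in terms of $j_0$, and let $\chi$
be a character modulo $q$, where $\log q\le2\mathcal L^{1/2}$. Let $2^i$ be the
least power of $2$ that is at least $\mathcal L^{3/2}$. For any set $\mathcal I$
of integers in $[2^i,2^{i+1})$, the product
$W_{\mathcal I}=\prod_{j\in\mathcal I}w_{j,\iota_j}$ is coprime to $q$, and
\begin{equation}\label{eq:decay}
\E\,\bigl|\E[\chi(W_{\mathcal I})W_{\mathcal I}^{it}\mid\text{\rm grids}]\bigr|^2
\le\exp(-\gamma\,\#\mathcal I).
\end{equation}
Moreover, the uniformly convergent series
\[
\Theta=\sum_{j\ge j_0}\log\frac{w_{j,2}}{w_{j,\iota_j}}
\]
defines a random variable with a continuous density.
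\end{corollary}

\begin{proof}
For $j\in\mathcal I$ we have $\mathcal L^{3/4}\le\log y_j\le2\mathcal L^{3/4}$,
so Lemma~\ref{lem:gap} applies. Independence gives \eqref{eq:decay}.

By \eqref{eq:grid-value}, $w_{j,2}/w_{j,\iota_j}=I(w_{j,\iota_j})/I(w_{j,2})$,
so the $j$th term of $\Theta$ is $O(y_j^{-3})$. Take $q=1$ and the largest
possible $\mathcal I$ in \eqref{eq:decay}. This gives
$|\E e^{it\Theta}|\le\exp(-\frac\gamma2(\log|t|)^{3/2})$ for large $|t|$, so the
characteristic function of $\Theta$ is integrable.
\end{proof}

\section{Lower bounds for almost all shifts}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $f\in\{\sigma,\varphi\}$, $\lambda\in\Q_{>0}$, $0<\varepsilon<1/10$ and
$\theta>0$. There is $x_0$ such that the following holds for $x\ge x_0$. Let
$\mathcal H$ be either

\textup{(a)} a set of at least $x^\varepsilon$ consecutive integers in
$[1,x^{1-\varepsilon}]$, or

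\textup{(b)} the set of primes up to $H$, where
$x^\varepsilon\le H\le x^{1-\varepsilon}$.

\noindent
Then, for all but at most $\theta\,\#\mathcal H$ shifts $h\in\mathcal H$,
\[
A^f_{h,\lambda}(x)\ge x^{1-\varepsilon}.
\]
This remains true if one counts only the solutions that satisfy
\begin{equation}\label{eq:extra}
n\ge x^{1-\varepsilon/2},\qquad
P^+\bigl(n(n+h)\bigr)\le\exp\bigl((\log x)^{5/6}\bigr).
\end{equation}
\end{theorem}

We first assemble the random pair $(N,N')$. We then show that a normalized form
of $\Pr(N'-N=h)$ is close on average to an expression involving only a fixed
modulus and a fixed real precision. Finally we bound that expression from below.

\subsection{The construction}\label{subsec:construction}

Put $c_\lambda=\exp(-4|\log\lambda|-8)$, and choose $K$ with
$(1-c_\lambda)^K\le\theta$. Choose $j_0$ so large that $|\Theta|\le1$ and that
the primes of the chosen grids always have reciprocal sum at most
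$\theta/(4K)$. By Corollary~\ref{cor:decay}, there are $\xi\in[-1,1]$ and
$0<\eta<1$ such that the density of $\Theta$ is at least $\eta$ on
$[\xi-3\eta,\xi+3\eta]$. Choose $j_1\ge j_*$ with
\begin{equation}\label{eq:j1}
2\sum_{j\ge j_1}j^{-2}\le\min\Bigl(\frac\eta2,\frac\theta{4K}\Bigr).
\end{equation}

A \emph{seed} is a pair $(v,v')$ of positive integers such that $vv'$ is
squarefree, its odd prime factors are unreserved and congruent to $\nu$
modulo $4$, and
\begin{equation}\label{eq:seed}
\Bigl|\log\frac{\lambda I(v)}{I(v')}+\xi\Bigr|\le\eta,\qquad
\sum_{2<p\mid vv'}\frac1p\le2|\log\lambda|+4.
\end{equation}
To construct one, start from $(1,1)$ or $(2,1)$. Multiply the appropriate
coordinate by successive permitted primes exceeding $2/\eta$ until the first
inequality holds. The process ends because the permitted primes have divergent
reciprocal sum, and \eqref{eq:Ip} gives the second inequality. In this way, fix
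$K$ seeds with $vv'$ odd and $K$ seeds with $vv'$ even, no odd prime being used
twice.

A seed \emph{serves} $h$ if $(h,vv')=1$ and $hvv'$ is even. By the Chinese
remainder theorem, the shifts served by none of our seeds form a periodic set of
density at most $(1-c_\lambda)^K\le\theta$. Every sufficiently large prime is
served.

Fix one of the seeds. Let $D_0$ be a large integer, and put
\[
L=D_0!,\qquad T_q=\exp\bigl((\log\max(q,D_0))^2\bigr),\qquad
T=D_0^3T_{D_0}^2 .
\]
Implied constants may now depend on everything chosen before $D_0$, but not on
$D_0$ itself. We take $x$ sufficiently large in terms of all the constants,
including $D_0$.

Let $(u,u')$ be given by Proposition~\ref{prop:ratios} for the modulus $L$, with
$\rho=\lambda f(v)/f(v')$ and $\sum_{p\mid uu'}p^{-1/2}\le T^{-2}$. Put
$n_0=\lfloor(\log x)^{1/10}\rfloor$ and
\[
\mathcal J=\bigl\{j_0\le j\le(\log x)^{8/5}:
2^i\le j<2^i+n_0\text{ for some }i\ge0\bigr\}.
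\]
Let $M,M'$ be two copies of the random integer of Section~\ref{sec:fibers}. Take
$M$, $M'$, $(u,u')$, the grids and the coins to be independent, and define
\[
W=vu\prod_{j\in\mathcal J}w_{j,\iota_j},\qquad
W'=v'u'\prod_{j\in\mathcal J}w_{j,2},\qquad
N=WM,\qquad N'=W'M'.
\]
The product $WW'$ is squarefree and coprime to $MM'$. By
\eqref{eq:grid-value},
\begin{equation}\label{eq:relation}
f(N')=\lambda f(N).
\end{equation}

Write $\mathcal D$ for the data consisting of $(u,u')$ and the grids. These data
determine $W'$ and $V=f(N)$, and given $\mathcal D$ the integers $N$ and $N'$
are independent. By \eqref{eq:Ip}, the ratios $N/V=1/I(N)$ and
$N'/V=\lambda/I(N')$ lie in an interval $[1/C_0,C_0]$ with $C_0\ll1$. Since
\[
\sum_{j\in\mathcal J}\log y_j\ll(\log x)^{9/10}\log\log x,
\]
we have $WW'=x^{o(1)}$. Thus \eqref{eq:M-size} gives
\[
x^{1-3\delta}\ll N,N',V\le x^{1-\delta/2}.
\]
All prime factors of $NN'$ are at most $\exp((\log x)^{5/6})$. Finally,
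Proposition~\ref{prop:ratios} and Lemma~\ref{lem:grid-count} give
\begin{equation}\label{eq:spread}
\sum_{p\mid WW'}p^{-1/2}\ll1,\qquad\Pr(d\mid WW')\ll d^{-1/10}\quad(d\ge1).
\end{equation}

\subsection{The master estimate}

Let $F_T(z)=T(\sin\pi Tz/\pi Tz)^2$, and define
\[
\Psi(h)=\E\bigl[V\one_{N'-N=h}\bigr],\qquad
\Psi_0(h)=\E\Bigl[L\,\one_{L\mid N'-N-h}\,
F_T\Bigl(\frac{N'-N-h}V\Bigr)\Bigr].
\]

\begin{proposition}\label{prop:master}
For $\mathcal H$ as in Theorem~\ref{thm:main},
\[
\frac1{\#\mathcal H}\sum_{h\in\mathcal H}|\Psi(h)-\Psi_0(h)|\ll D_0^{-1/1000}.
\]
\end{proposition}

\begin{proof}
Put $S(\alpha)=\E[e(\alpha N)\mid\mathcal D]$ and
$S'(\alpha)=\E[e(\alpha N')\mid\mathcal D]$. Use the Farey dissection of order
$Q_1=\lfloor x^{2\kappa}\rfloor$. On $\mathfrak a(a/q)$ write $\alpha=a/q+z/V$,
so that $|z|\le x^{1-2\kappa}/q$. Define $\varpi(\alpha)=\max(0,1-|z|/T)$ if
$q\mid L$, and $\varpi(\alpha)=0$ otherwise. The Fourier transform of
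$\max(0,1-|z|/T)$ is $F_T$, and for $q\mid L$ the whole range $|z|\le T$ lies in
the arc. Hence
\begin{equation}\label{eq:circle}
\Psi(h)-\Psi_0(h)=\E\Bigl[V\int_0^1(1-\varpi(\alpha))\,
\overline{S(\alpha)}S'(\alpha)\,e(-h\alpha)\,d\alpha\Bigr].
\end{equation}

Let $D_*$ be the least number of the form $2^iD_0$ that exceeds
$\exp((\log x)^{1/20})$. For $q\le D_*$, the \emph{inner part} of
$\mathfrak a(a/q)$ is given by $|z|\le T_q$, and the rest is its \emph{outer
part}. For $q>D_*$, the whole arc is inner.

\medskip
\noindent\emph{Inner parts with $q\le D_0$.}
Here $q\mid L$ and $1-\varpi=|z|/T$. These parts contribute at most
$D_0^2T_{D_0}^2/T=1/D_0$ to \eqref{eq:circle}, for every $h$.

\medskip
\noindent\emph{Outer parts.}
Let $q\le D_*$ and $T_q\le Z\le x^{1-2\kappa}/q$, and let $C_1$ be as in
Lemma~\ref{lem:mellin}. The trivial bound and Proposition~\ref{prop:fibers} with
$Q=x$ give, for every integer $b$,
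\begin{equation}\label{eq:crude}
\int_{|t|\le C_1Z}|\widehat M(b/q,t)|^2dt\ll Z_*,\qquad Z_*=\min(Z,\Delta(x)).
\end{equation}

Suppose that $Z/C_1\le|t|\le C_1Z$. Then Corollary~\ref{cor:decay} applies. Let
$\mathcal I$ consist of the first $\min(2^i,n_0)$ integers of the interval
$[2^i,2^{i+1})$ appearing there. Since $|t|\le x$, we have
$\mathcal I\subseteq\mathcal J$, and
\[
\#\mathcal I\ge n_Z:=\min\bigl((\log(Z/C_1))^{3/2},\,n_0\bigr).
\]
Condition on $\mathcal D$ and on the coins outside $\mathcal I$. Split according
to the reduced class of $W_{\mathcal I}$ modulo $q$, and detect that class by
characters. This gives
\[
\bigl|\E[e(aN/q)N^{it}\mid\mathcal D]\bigr|
\le\max_{b\bmod q}|\widehat M(b/q,t)|\sum_{\chi\bmod q}
\bigl|\E[\chi(W_{\mathcal I})W_{\mathcal I}^{it}\mid\mathcal D]\bigr|.
\]
Apply Lemma~\ref{lem:mellin} to the conditional law of $N/V$, weighted by
$e(aN/q)$. By \eqref{eq:decay} and \eqref{eq:crude},
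\[
\E\int_{Z\le|z|\le2Z}|S(a/q+z/V)|^2dz\ll q^3Z_*e^{-\gamma n_Z}+Z^{-10}.
\]
Since $|\E[e(aN'/q)N'^{\,it}\mid\mathcal D]|=|\widehat M(aW'/q,t)|$, the
corresponding integral for $S'$ is $O(Z_*)$. By Cauchy's inequality, the range
$Z\le|z|\le2Z$ of one arc contributes
\[
\ll q^{3/2}Z_*e^{-\gamma n_Z/2}+Z^{-4}\ll Z^{-1}+e^{-\gamma n_0/3}
\]
to \eqref{eq:circle}. For the last step, use $q,Z_*\le Z$ if $n_Z<n_0$, and use
$q\le D_*$ and $Z_*\le\Delta(x)$ otherwise. On summing over dyadic $Z\ge T_q$
and over the fractions, we find that the outer parts contribute, for every $h$,
\[
\ll\sum_{q\ge1}\frac q{T_q}+D_*^2(\log x)e^{-\gamma n_0/3}\ll\frac1{D_0}.
\]

\medskip
\noindent\emph{Inner parts with $q>D_0$.}
Consider $D<q\le2D$, where $D=2^iD_0<Q_1$. Condition on the coins as well as on
$\mathcal D$, so that $W$ and $W'$ are both fixed. Put
\[
G(\alpha)=V(1-\varpi(\alpha))\,
\overline{\widehat M(W\alpha,0)}\,\widehat M(W'\alpha,0)
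\]
on the inner parts with $D<q\le2D$, and $G(\alpha)=0$ elsewhere. These parts
contribute $\E\,\widehat G(h)$ to \eqref{eq:circle}, where
$\widehat G(h)=\int_0^1G(\alpha)e(-h\alpha)\,d\alpha$.

Let $B(a/q)$ and $B'(a/q)$ be the integrals of $V|\widehat M(W\alpha,0)|^2$ and
$V|\widehat M(W'\alpha,0)|^2$ over the inner part of $\mathfrak a(a/q)$. By
Cauchy's inequality,
\begin{equation}\label{eq:arc-mass}
\sum_{a/q}\Bigl(\int_{\mathfrak a(a/q)}|G|\Bigr)^2
\le\Sigma_D:=\sum_{\substack{a/q\\D<q\le2D}}B(a/q)B'(a/q).
\end{equation}
We claim that
\begin{equation}\label{eq:SigmaD}
\E\,\Sigma_D\ll D^{-1/400}.
\end{equation}

Take $Q=\exp((\log D)^3)$ if $D<D_*$, and $Q=x$ otherwise. In both cases
$q\le Q^{1/10}$ and $\Delta(Q)\le\exp((\log D)^{1/5})$, and the inner part lies
in $|z|\le\min(Q,x^{1-\kappa})/(C_1q)$. The reduced denominators of $aW/q$ and
$aW'/q$ are
\[
q_1=\frac q{(q,W)},\qquad q_2=\frac q{(q,W')}.
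\]
Lemma~\ref{lem:mellin} and Proposition~\ref{prop:fibers} give
\begin{equation}\label{eq:B-bound}
B(a/q)\ll Q^{-\kappa/100}+\frac{\Delta(Q)}{q_1^{0.999}}
\max_{\substack{r\in\mathcal C(Q)\\r\mid q_1}}\Bigl(\frac{q_1}r\Bigr)^{-4/5},
\end{equation}
and the same holds for $B'$ with $q_2$ in place of $q_1$.

The fractions at which the first term dominates in one of these two bounds
contribute $\ll Q^{-\kappa/100}\sum(B+B')$ to $\Sigma_D$. If $D<D_*$, then
trivially $\sum(B+B')\ll D^2T_{2D}$, and the contribution is $O(1/D)$. If
$D\ge D_*$, Parseval's identity and \eqref{eq:M-size} give
$\sum(B+B')\le2x^{3\delta}$. The contribution is then
$\ll x^{3\delta-\kappa/100}\le D^{-1/400}$.

The other fractions contribute
\begin{equation}\label{eq:structured}
\ll\Delta(Q)^2D^{0.002}\sum_{r,r'\in\mathcal C(Q)}\
\sum_{\substack{q>D\\r\mid q_1,\ r'\mid q_2}}
\frac q{q_1q_2}\Bigl(\frac{q_1}r\cdot\frac{q_2}{r'}\Bigr)^{-4/5}.
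\end{equation}
Put $s=[r,r']$ and $q=sm$. Since $WW'$ is squarefree, a comparison of exponents
at each prime gives
\[
\frac q{q_1q_2}=\frac{(q,WW')}q\le\frac{(s,WW')}s\cdot\frac{(m,WW')}m,\qquad
\frac{q_1}r\ge\frac m{(m,W)},\qquad\frac{q_2}{r'}\ge\frac m{(m,W')}.
\]
Insert the factor $(sm/D)^{1/20}\ge1$. The sum over $q$ in
\eqref{eq:structured} is then at most
\[
D^{-1/20}\,\frac{(s,WW')}{s^{19/20}}
\sum_{m\ge1}\frac{(m,WW')^{9/5}}{m^{51/20}}.
\]
By \eqref{eq:spread}, the last sum is $\ll\sum_{d\mid WW'}d^{-3/4}\ll1$, and
\[
\E\,(s,WW')\le\sum_{d\mid s}d\Pr(d\mid WW')\ll\tau(s)s^{9/10}\ll s^{19/20}.
\]
The set $\mathcal C(Q)$ is not random. Hence \eqref{eq:structured} has
expectation $\ll\Delta(Q)^4D^{0.002-1/20}\ll D^{-1/25}$, and \eqref{eq:SigmaD}
follows.

\medskip
\noindent\emph{The average over the shifts.}
It remains to show that
\begin{equation}\label{eq:mean-square}
\frac1{\#\mathcal H}\sum_{h\in\mathcal H}|\widehat G(h)|^2
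\ll(\log D)^{20}\,\Sigma_D+x^{-\varepsilon/20}.
\end{equation}
Indeed, the proposition then follows from \eqref{eq:SigmaD}, Cauchy's inequality
and summation over $D$.

In case (a), \eqref{eq:mean-square} follows from Lemma~\ref{lem:variance} and
\eqref{eq:arc-mass}. In case (b) with $D\ge D_*$, extend the sum to all
$h\le\lceil H\rceil$. This costs a factor $O(\log x)$, and
$\log x\le(\log D)^{20}$.

In case (b) with $D<D_*$, we have $|hz/V|\le x^{-\varepsilon/2}$ on the support
of $G$, and $\int|G|\le x^{o(1)}$. Thus
\[
\widehat G(h)=P(h)+O(x^{-\varepsilon/3}),\qquad
P(h)=\sum_{a/q}e(-ah/q)\int_{\mathfrak a(a/q)}G .
\]
Expand $|P(h)|^2$ and apply \eqref{eq:pnt} to each term. The moduli are at most
$4D^2=x^{o(1)}$. So the mean of $|P|^2$ over $\mathcal H$ equals its mean over
the reduced classes modulo $(2D)!$, up to $O(x^{-\varepsilon/20})$. By Mertens'
theorem, the latter mean is $O(\log D)$ times the mean over all classes, and by
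orthogonality and \eqref{eq:arc-mass} that mean is at most $\Sigma_D$. This
proves \eqref{eq:mean-square}.
\end{proof}

\subsection{The main term and completion of the proof}

Put $N_0=N/u$, $N_0'=N'/u'$ and $c_0=1/(16C_0)$. Let $\mathcal G$ be the event
\[
(M,M')=1,\qquad\Bigl|\log\frac{\lambda I(N_0)}{I(N_0')}\Bigr|\le\frac{c_0}T .
\]
Neither $\mathcal G$ nor $(N_0,N_0')$ involves $(u,u')$. We have
\[
\log\frac{\lambda I(N_0)}{I(N_0')}
=\log\frac{\lambda I(v)}{I(v')}+\log\frac{I(M)}{I(M')}+\Theta+o(1)
\]
uniformly as $x\to\infty$, because $\mathcal J$ contains all $j\in[j_0,n_0]$. By
\eqref{eq:Ip}, \eqref{eq:j1} and \eqref{eq:seed}, the sum of the first two terms
is within $2\eta$ of $-\xi$. Given $M$ and $M'$, the second condition in
$\mathcal G$ therefore has probability at least $\eta c_0/T$. By
Lemma~\ref{lem:fibers}(iii), $\Pr((M,M')>1)\le\sum_{p>10}p^{-9/5}<1/2$. Hence
\begin{equation}\label{eq:G-prob}
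\Pr(\mathcal G)\ge\frac{\eta c_0}{2T}.
\end{equation}

By \eqref{eq:relation}, $N'/N=\lambda I(N)/I(N')$. On $\mathcal G$, the choice
of $(u,u')$ therefore gives $|\log(N'/N)|\le2c_0/T$, and so
$|N'-N|/V\le1/(4T)$. Also $h/V=o(1)$ for $h\le x^{1-\varepsilon}$. Thus
\begin{equation}\label{eq:kernel}
F_T\Bigl(\frac{N'-N-h}V\Bigr)\ge\frac T3\qquad\text{on }\mathcal G.
\end{equation}

Suppose that the seed serves $h$. Fix an outcome of $(N_0,N_0')$ in $\mathcal G$
with $(h,N_0N_0')=1$; note that $(N_0,N_0')=1$ as well. For $p^k\parallel L$,
Proposition~\ref{prop:ratios}(ii) gives
\[
p^k\Pr\bigl(u'N_0'-uN_0\equiv h\bmod p^k\bigr)=
\begin{cases}
p/(p-1),&p\mid hN_0N_0',\\
1-(p-1)^{-2},&p\nmid hN_0N_0'.
\end{cases}
\]
These events are independent for different $p$, and $p=2$ falls under the first
case. The product over $p\mid L$ is therefore at least
$2\prod_{m\ge2}(1-m^{-2})=1$. Since $F_T\ge0$, \eqref{eq:G-prob} and
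\eqref{eq:kernel} give
\begin{equation}\label{eq:main-term}
\Psi_0(h)\ge\frac{\eta c_0}6\,\Pr\bigl((h,N_0N_0')=1\mid\mathcal G\bigr).
\end{equation}

In case (a), the primes dividing $N_0N_0'/(vv')$ are less than $\#\mathcal H$
and have reciprocal sum at most $\theta/(2K)$. For each outcome, a proportion at
most $\theta/K$ of $\mathcal H$ is thus divisible by one of them. By Markov's
inequality, the probability in \eqref{eq:main-term} is at least $1/2$ for all
but $(2\theta/K)\#\mathcal H$ of the shifts served. In case (b), that
probability is $1$ for every prime $h>\exp((\log x)^{5/6})$, so the same
conclusion holds.

Now choose $D_0$ so large that, by Proposition~\ref{prop:master} and Markov's
inequality, $|\Psi(h)-\Psi_0(h)|\le\eta c_0/24$ for all but
$(\theta/K)\#\mathcal H$ shifts. Then
\begin{equation}\label{eq:Psi-lower}
\Psi(h)\ge\frac{\eta c_0}{24}
\end{equation}
for all but $(3\theta/K)\#\mathcal H$ of the shifts served by the seed. Do this
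for each of the $2K$ seeds. For large $x$, all but $8\theta\,\#\mathcal H$
shifts in $\mathcal H$ satisfy \eqref{eq:Psi-lower} for some seed.

Fix such a shift and seed. The integer $M$ is the part of $N$ composed of primes
of $\bigcup_j\mathcal P_j$, and likewise for $M'$ and $N'$. Hence
\eqref{eq:M-size} gives
\[
\Pr(N=n,\ N'=n+h)\le x^{-2+6\delta}
\]
for every $n$. Since $V\le x$, \eqref{eq:Psi-lower} shows that this probability
is positive for $\gg x^{1-6\delta}$ integers $n$. Each of them is at most $x$,
satisfies \eqref{eq:extra}, and solves $f(n+h)=\lambda f(n)$ by
\eqref{eq:relation}. As $6\delta<\varepsilon$, Theorem~\ref{thm:main} follows on
replacing $\theta$ by $\theta/8$. \qed

\section{Consequences and an open problem}\label{sec:consequences}

\begin{corollary}\label{cor:density-one}
There is a set $\mathcal H_*$ of positive integers of asymptotic density one
with the following property. For $f\in\{\sigma,\varphi\}$, every
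$\lambda\in\Q_{>0}$ and every $A>0$, the equation $f(n+h)=\lambda f(n)$ has more
than $h^A$ solutions for all sufficiently large $h\in\mathcal H_*$. The same is
true for a set of primes of relative density one.
\end{corollary}

\begin{proof}
Let $A\ge10$ be an integer. Apply Theorem~\ref{thm:main} to the shifts $h\le H$,
with $x=H^{A+2}$ and $\varepsilon=1/(A+2)$. It shows that the shifts with at
most $h^A$ solutions have density zero, both among the integers and among the
primes. There are countably many triples $(f,\lambda,A)$. For countably many
sets of density zero, a diagonal argument gives one set of density zero that
contains all but finitely many elements of each. Take its complement.
\end{proof}

Following \cite{FL}, let $B_h(x)$ count the $n\le x$ with
$\sigma(n)\mid\sigma(n+h)$, and let $R_h(x)$ count those in the regular family.
Every member of that family has the form $n=(v+h)p$, where $p$ is prime and
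$v/(v,h)$ divides $p+1$. It is proved in \cite{FL} that, for fixed $h$,
\[
B_h(x)-R_h(x)\le
x\exp\Bigl(-\bigl(6^{-1/2}+o(1)\bigr)\sqrt{\log x\log\log x}\Bigr).
\]
For a typical shift, this saving cannot be replaced by a power of $x$.

\begin{corollary}\label{cor:sporadic}
Let $0<\varepsilon<1/10$ and $x^\varepsilon\le H\le x^{1-\varepsilon}$. As
$x\to\infty$, all but $o(H)$ shifts $h\le H$ satisfy
\[
B_h(x)-R_h(x)\ge x^{1-\varepsilon}.
\]
\end{corollary}

\begin{proof}
A regular solution has $v\le h(p+1)$, and hence $n\le hp(p+2)$ with $p\mid n$.
For $h\le x^{1-\varepsilon}$ and large $x$, this is incompatible with
\eqref{eq:extra}. Apply Theorem~\ref{thm:main} with $f=\sigma$ and $\lambda=1$.
\end{proof}

The average over $h$ enters through Lemma~\ref{lem:variance}, and the method
gives no information about a shift chosen in advance. The following weak form of
the conjecture of Fatehizadeh and Luca therefore remains open, even for $k=1$.

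\begin{openproblem}
Given $k\ge1$, show that $\sigma(n+h)=k\sigma(n)$ has a solution for every
sufficiently large $h$.
\end{openproblem}

\end{document}
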